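\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Ramified primes of Dehn surgeries and a conjecture of Chinburg-Reid-Stover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chinburg, Reid, and Stover conjectured that, for a hyperbolic knot failing a certain condition on its Alexander polynomial, every prime above which a specialization of the canonical quaternion algebra ramifies is already seen by a hyperbolic Dehn surgery. Allowing orbifold surgeries, we prove this up to finitely many primes for a large class of knots, including all hyperbolic two-bridge knots. We also show that the exceptions really occur. For twist knots with an odd number of half-twists we determine both sets of primes away from $2$ and $3$, and the conjecture fails for almost all of these knots. For the knot $5_2$ it fails at the prime $7$ and nowhere else.
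\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset S^3$ be a hyperbolic knot, let $C$ be the canonical component of its $\mathrm{SL}_2\C$-character variety, and let $k$ be the field of definition of $C$. Chinburg, Reid, and Stover \cite{CRS} study a canonical quaternion algebra $A_{k(C)}$ over the function field of $C$. Its specializations at irreducible algebraic characters are quaternion algebras over number fields, and they include the algebras of the hyperbolic Dehn surgeries lying on $C$. Let $S$ be the set of rational primes above which at least one specialization ramifies. Using only the characters of hyperbolic $(p,q)$ surgeries gives a subset $S_D$, and using only $(d,0)$ surgeries gives a further subset $T$. As in \cite{R1,R2}, the coefficients need not be coprime, so a surgery may be an orbifold.

The knot satisfies \textbf{condition $(\star)$} if $\Q(w)=\Q(w+w^{-1})$ whenever $w^2$ is a root of the Alexander polynomial $\Delta_K$. In that case $A_{k(C)}$ extends to an Azumaya algebra on the smooth projective model $\Ct$ of $C$, and $S$ is finite. If $A_{k(C)}$ does not extend, then $S$ is infinite by a theorem of Harari \cite{Har}. Extendability is equivalent to $(\star)$ when $\Delta_K$ has simple roots and $C$ is the only component containing irreducible characters. All of this is shown in \cite{CRS}. We quote the following conjecture in the form given in \cite{R1,R2}.

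\begin{conj}[{\cite[Conjecture 6.7]{CRS}}]\label{conj}
If $K$ is a hyperbolic knot for which $(\star)$ fails, then $S=S_D$.
\end{conj}

The closest earlier results are due to Rouse. He proved that $T$ is infinite for the knot $7_4$ \cite{R1}, and for the twist knot $K_t$ with $t$ half-twists when $(t+1)/2$ is an integer with two distinct odd prime factors \cite{R2}. These theorems give no density for $T$ and no bound on $S\setminus S_D$. Our first result leaves only finitely many primes unaccounted for. The eigenvalues $M$ and $L$ of the meridian and longitude are functions on a double cover $Y$ of $\Ct$, and we consider the condition
\begin{equation}\tag{$\dagger$}
\text{there is no odd prime $n$ for which $M$ and $L$ are both $n$th powers in $\Qb(Y)$.}
\end{equation}

\begin{thm}\label{thm:main}
Let $K$ be a hyperbolic knot with at least one of the following properties.
\begin{enumerate}
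\item $K$ satisfies $(\dagger)$.
\item $K$ is a two-bridge knot.
\item No odd prime divides all values of the Culler-Shalen norm of $C$ on the peripheral subgroup.
\item $\Delta_K$ has simple roots, and no root $z$ is an $n$th power in $\Q(z)$ for an odd prime $n$.
\end{enumerate}
Then $S\setminus S_D$ is finite. If $A_{k(C)}$ does not extend over $\Ct$, then $S_D$ has positive natural density. If $K$ is two-bridge and $k=\Q$, both conclusions hold with $T$ in place of $S_D$.
\end{thm}

In particular $T$ has positive density for $7_4$ and for every hyperbolic twist knot that fails $(\star)$. The knots $K_t$ with $t\geq3$ odd all fail $(\star)$, since the roots of their Alexander polynomials are nonreal and of modulus one. For them we can identify the exceptional primes.

\begin{thm}\label{thm:twist}
Let $t=2m-1\geq 3$, let $\delta=2t+1$, and let $K=K_t$. For a prime $\ell\geq5$:
\begin{enumerate}
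\item $\ell\in S$ if and only if $\leg{-m}{\ell}=-1$ and $m\delta$ is a square, possibly zero, in $\F_\ell$;
\item $\ell\in S_D$ if and only if $\ell\in T$, if and only if $\leg{-m}{\ell}=-1$ and $m\delta$ is a square in $\Q_\ell$.
\end{enumerate}
Thus $S$, $S_D$, and $T$ have density $1/4$, and a prime $\ell\geq5$ lies in $S\setminus S_D$ exactly when $\ell\equiv3\pmod4$ and $\ell$ occurs in $\delta$ to an odd power.
\end{thm}

Since $\delta\equiv 3\pmod 4$, some prime congruent to $3$ modulo $4$ occurs in $\delta$ to an odd power. If $3$ is the only one, then $\delta/3$ is a sum of two squares, and such integers have density zero. This gives the following.

\begin{cor}
Conjecture \ref{conj} is false. It fails for $K_t$ whenever $t\geq3$ is odd and $3\nmid 2t+1$, and it fails for a set of odd $t$ of relative density one. The size of $S\setminus S_D$ is unbounded among twist knots.
\end{cor}

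We do not know whether every hyperbolic knot satisfies $(\dagger)$. Without assuming it, Proposition \ref{prop:criterion} describes $S$ and $S_D$ up to finite sets for every hyperbolic knot, and we deduce the next theorem. Here $\chi_w$ is the character of the diagonal representation in which the meridian has eigenvalue $w$.

\begin{thm}\label{thm:unit}
Let $K$ be any hyperbolic knot. Suppose that $\chi_w\in C$, where $w^2$ is a simple root of $\Delta_K$ that has modulus one and is not a root of unity. Then $S_D$ has positive lower density.
\end{thm}

\begin{rem}
The surgeries we construct are orbifolds, as in \cite{R1,R2}. We do not prove Theorem \ref{thm:main} using manifold surgeries alone, which leads to factorization problems of the kind studied in \cite{FG,GJ}. The counterexamples, on the other hand, exclude manifold and orbifold surgeries alike. Throughout, algebras are taken over the trace field, as in \cite{CRS}. Ramification there implies ramification of the invariant quaternion algebra, but the converse can fail, and our counterexamples make no claim about invariant algebras.
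\end{rem}

Rouse varies $d$ and looks for a prime $\ell\nmid d$ that divides a certain norm to an odd power. We fix $\ell$ first and make the order of the singular locus divisible by a high power of $\ell$. Near a reducible character the surgery equation then becomes an Eisenstein equation, so the required odd valuation is automatic. To identify its solution with a conjugate of the geometric character we use a theorem of Dvornicich and Zannier \cite{DZ}. The idea of applying that theorem to character varieties comes from \cite{RR,R2}.

\subsection{Outline}
Sections \ref{sec:char} and \ref{sec:quat} contain background on character varieties and quaternion algebras. Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:unit} from four lemmas, which are proved in Sections \ref{sec:ram} and \ref{sec:irr}. We prove Theorem \ref{thm:twist} in Section \ref{sec:twist} and give examples in Section \ref{sec:ex}.

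\section{Character varieties}\label{sec:char}

\subsection{Generalities}
We regard $\Qb$ as a subfield of $\C$ and write $\zeta_d=\exp(2\pi i/d)$. Let $\Gamma$ be the knot group, with meridian $\mu$ and longitude $\lambda$. Let $X(\Gamma)$ be its character variety and $I_\gamma$ the trace function of $\gamma\in\Gamma$. A representation $\Gamma\to\mathrm{PSL}_2\C$ has two lifts to $\mathrm{SL}_2\C$. They differ by signs, so they have the same trace field and span the same algebra. Let $\chi_0$ be the character of the lift of the complete structure with $\chi_0(\mu)=2$. We take $C$ to be the component through $\chi_0$.

By Thurston's work, $\chi_0$ is a smooth point of $X(\Gamma)$ and $I_\mu$ is a local coordinate there (see \cite{Th,NZ} and \cite[Appendix B]{BP}). The equation $M+M^{-1}=I_\mu$ therefore defines a geometrically irreducible smooth projective curve $Y$ over $k$, doubly covering $\Ct$. Its covering involution $\iota$ fixes the point $y_0$ above $\chi_0$. In the tautological representation $\lambda$ commutes with $\mu$, so it is a $k(C)$-linear combination of $1$ and $\mu$. Hence its eigenvalue $L$ on the $M$-eigenspace of $\mu$ lies in $k(Y)$. The involution $\iota$ inverts both $M$ and $L$. We have $M(y_0)=1$, and $L(y_0)=-1$ by \cite[Corollary 2.4]{Cal}.

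\begin{thm}[Thurston; see \cite{Th,NZ,BP}]\label{thm:Th}
On a small disc about $y_0$, take the branches of $\log M$ and $\log(-L)$ that vanish at $y_0$. The value of $d\log(-L)/d\log M$ at $y_0$ is not real. For all but finitely many $(p,q)\in\Z^2$, the disc contains a point $y_{p,q}$ at which
\[
p\log M+q\log(-L)=\pi i,
\]
and this point lies over the character of the hyperbolic structure on the $(p,q)$ surgery.
\end{thm}

It follows that $d\log M$ and $d\log L$ are linearly independent over $\C$. Indeed, a constant ratio would be rational, as one sees by taking residues at a zero of $M$. Put
\[
\Lambda=\langle M,-L\rangle,\qquad
\Lambda'=\{N\in\Qb(Y)^*: N(y_0)=1\text{ and }N^e\in\Lambda\text{ for some }e\geq1\}.
\]
Taking divisors embeds $\Lambda'$ in the group of divisors supported on the zeros and poles of $M$ and $L$. So $\Lambda'\cong\Z^2$, and the index $c=[\Lambda':\Lambda]$ is finite. Call $N\in\Lambda'$ \textbf{primitive} if it is not a proper power in $\Lambda'$. Any root of $N$ in $\Qb(Y)$ can be multiplied by a root of unity so as to lie in $\Lambda'$. Thus a primitive element is not a proper power in $\Qb(Y)$, and $(\dagger)$ says that $\Lambda\not\subseteq(\Lambda')^n$ for every odd prime $n$. We also have
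\begin{equation}\label{eq:norm}
N\cdot\iota N=1\qquad(N\in\Lambda'),
\end{equation}
because the left side is a function of finite order with value $1$ at $y_0$.

We need two more known results.

\begin{thm}[\cite{HPS}]\label{thm:HPS}
Let $w^2$ be a simple root of $\Delta_K$. Then $\chi_w$ lies on exactly one component of $X(\Gamma)$ containing irreducible characters. This component is a curve, smooth at $\chi_w$. If $|w|=1$, it contains an arc of real characters through $\chi_w$, with irreducible $\mathrm{SU}(2)$ characters on one side and irreducible $\mathrm{SU}(1,1)$ characters on the other.
\end{thm}

If this component is $C$, then every automorphism of $\Qb$ fixing $w+w^{-1}$ preserves $C$. Hence $k\subseteq\Q(w+w^{-1})$, and the point of $\Ct$ above $\chi_w$ has residue field $\Q(w+w^{-1})$.

\begin{thm}[\cite{Ri1,Ri2}]\label{thm:Riley}
Let $K$ be a two-bridge knot of determinant $\delta$, with standard meridional generators $a=\mu$ and $b$. In the coordinates $Z=I_a$ and $R=I_{ab^{-1}}$, the characters of nonabelian representations form a plane curve $\Phi(R,Z^2)=0$. The polynomial $\Phi$ has integer coefficients and is monic of degree $(\delta-1)/2$ in $R$, and $\Phi(R,4)$ has simple roots.
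\end{thm}

The roots of $\Phi(R,0)$ are simple too, because the $(\delta-1)/2$ irreducible binary dihedral characters all have $Z=0$.

\subsection{Computations for twist knots}\label{subsec:twist}
Let $t=2m-1\geq3$ and $\delta=4m-1$. The curve in this subsection is the one in \cite{MPvL,R2}. We rederive it because we also need the longitude. The two-bridge presentation of $K_t$ is
\[
\Gamma=\langle a,b\mid aUV=UVb\rangle,\qquad U=(ba^{-1})^{m-1}b,\quad V=a(b^{-1}a)^{m-1}.
\]
The word $VU$ is $UV$ read backwards, so the standard formula for the longitude \cite{Ri1} gives $\lambda=UV\cdot VU\cdot a^{-4}$. An irreducible representation, together with a choice of eigenvalue $x$ of $a$, can be conjugated to
\[
a\mapsto\begin{pmatrix}x&1\\0&x^{-1}\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}x&0\\r&x^{-1}\end{pmatrix},
\]
so that $Z=x+x^{-1}$ and $R=2-r$.

Define $\sigma_0=0$, $\sigma_1=1$, and $\sigma_{j+1}=R\sigma_j-\sigma_{j-1}$. Regard the following as functions of $r$:
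\[
\sigma=\sigma_m,\quad \sigma'=\sigma_{m-1},\quad\tau=\sigma-\sigma',\quad g=\sigma\tau,\quad\psi=(4-r)g-1,\quad\phi=\psi/g.
\]
At $r=0$ we have $\sigma=g=m$, $\sigma'=m-1$, $\tau=1$, and $\psi=\delta$. The polynomials $\psi$ and $g$ have degrees $t$ and $t-1$ and leading coefficients $\pm1$. If $R=v^2+v^{-2}$, then $\sigma_j=(v^{2j}-v^{-2j})/(v^2-v^{-2})$, which gives
\begin{equation}\label{eq:psi}
\tau^2+r\sigma\sigma'=1,\qquad
\psi=\frac{v^\delta-v^{-\delta}}{v-v^{-1}}=\prod_{j=1}^{t}\left(2-\zeta_\delta^j-\zeta_\delta^{-j}-r\right).
\end{equation}
The first identity implies
\begin{equation}\label{eq:key}
\tau(3\sigma+\sigma')=4g-\tau^2=\psi+r\sigma^2.
\end{equation}

\begin{lem}\label{lem:curve}
Every irreducible character of $K_t$ lies on $C$, which is the smooth curve $g(r)Z^2=\psi(r)$ over $\Q$. On this curve $I_{[a,b]}-2=-r/g$. With $M=x$, we have
\[
L=-\frac{\sigma x^{-3}-\sigma'x^{-1}}{\sigma x^{3}-\sigma'x}.
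\]
\end{lem}

\begin{proof}
By the Cayley-Hamilton theorem,
\[
U=\sigma b-\sigma'a=\begin{pmatrix}\tau x&-\sigma'\\ \sigma r&\tau x^{-1}\end{pmatrix},\qquad
V=\sigma a-\sigma'b=\begin{pmatrix}\tau x&\sigma\\ -\sigma' r&\tau x^{-1}\end{pmatrix}.
\]
Put $f(x)=\tau(\sigma x-\sigma'x^{-1})$. The matrix $W=UV$ has $W_{12}=f(x)$, $W_{21}=rf(x)$, and $W_{22}=\sigma^2r+\tau^2x^{-2}$. So $aW=Wb$ is equivalent to $W_{22}+(x-x^{-1})f(x)=0$, and by \eqref{eq:psi} the left side equals $gZ^2-\psi$. The resulting curve is smooth and geometrically irreducible, since $\psi$ has simple roots and is prime to $g$. The trace identities give $I_{[a,b]}-2=(R-2)(R+2-Z^2)=-r/g$.

Let $u$ be the column vector $(x-x^{-1},r)$. By the relation just found, the first column of $W^{-1}$ is $-f(x)u$. By the same relation with $x$ inverted, the first column of $VU$ is $f(x^{-1})u$. Hence $UV\cdot VU$ multiplies the first basis vector by $-f(x^{-1})/f(x)$, and $L=-x^{-4}f(x^{-1})/f(x)$.
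\end{proof}

\section{Quaternion algebras and their residues}\label{sec:quat}

\subsection{Specializations}
The algebra $A_{k(C)}$ is the $k(C)$-span of the tautological representation. Choose $\gamma\in\Gamma$ with $I_{[\mu,\gamma]}$ not identically $2$ on $C$. By \cite[Corollary 2.9]{CRS}, $A_{k(C)}$ has Hilbert symbol
\[
(\alpha,\beta),\qquad \alpha=I_\mu^2-4,\quad\beta=I_{[\mu,\gamma]}-2.
\]
For $y\in Y(\Qb)$ we write $\underline y$ for its image in $\Ct$. Suppose that $\underline y$ lies over an irreducible character. The specialization $A(y)$ is the quaternion algebra of that character, with scalars extended from the trace field to $k(\underline y)$. Note that the base field is $k(\underline y)$ and not $k(y)$. We have $A(y)=(\alpha(y),\beta(y))$ when both entries are nonzero. At a smooth point of $X(\Gamma)$ the field $k(\underline y)$ is the trace field itself. Shrinking the disc in Theorem \ref{thm:Th}, we may therefore assume that $A(y_{p,q})$ is exactly the algebra of the $(p,q)$ surgery.

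We will use the following standard fact without further comment (see \cite[\S2.6]{MR}). Over a finite extension of $\Q_\ell$ with $\ell$ odd, a symbol whose first entry is a unit is a division algebra if and only if that unit is a nonsquare and the second entry has odd valuation.

\subsection{Residues}
Let $\mathcal D$ be either a quaternion division algebra over a finite extension of $\Q_\ell$, or a quaternion algebra with nontrivial residue over $\kappa((z))$, where $\kappa$ is a number field. In both cases write $\kappa$ for the residue field of the center. The valuation extends to $\mathcal D$, and its residue ring is a quadratic field extension $\kappa'$ of $\kappa$. Conjugation by a uniformizer $\Pi$ of $\mathcal D$ induces the nontrivial automorphism of $\kappa'/\kappa$. The reduced trace and norm reduce to the trace and norm of $\kappa'/\kappa$. The next lemma is a form of the link between ramification and the Alexander polynomial found in \cite{CRS}.

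\begin{lem}\label{lem:division}
Let $\rho$ be a nonabelian homomorphism from $\Gamma$ to the elements of norm one in $\mathcal D$. Then $\rho$ is integral and reduces to a homomorphism $\Gamma\to(\kappa')^*$. The image $w$ of $\mu$ satisfies $\Delta_K(w^2)=0$ and generates $\kappa'$ over $\kappa$, and its conjugate is $w^{-1}$.
\end{lem}

\begin{proof}
Elements of norm one have valuation zero. This gives the reduction, and shows that $w$ has norm one. On the commutator subgroup $\Gamma'$ the reduction is trivial. Take $j\geq1$ maximal such that $\rho(\Gamma')\equiv1$ modulo $\Pi^j$. The coefficient of $\Pi^j$ gives a nonzero homomorphism from the Alexander module $\Gamma'/\Gamma''$ to the additive group of $\kappa'$. Conjugation by $\mu$ becomes multiplication by $1$ if $j$ is even, and by $w^2$ if $j$ is odd. Now $\Delta_K$ annihilates the Alexander module and $\Delta_K(1)=\pm1$. Hence $j$ is odd, $\Delta_K(w^2)=0$, and $w\neq w^{-1}$.
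\end{proof}

Call $P\in Y(\Qb)$ a \textbf{residue point} if $A_{k(C)}$ has nontrivial residue at $\underline P$. There are finitely many residue points, and $A_{k(C)}$ extends to an Azumaya algebra on the complement of their images. Apply Lemma \ref{lem:division} to the completion of $A_{k(C)}$ at $\underline P$. All traces are then regular at $\underline P$, and with $w=M(P)$ we find that
\begin{equation}\label{eq:residue}
\underline P\text{ lies over }\chi_w,\qquad \Delta_K(w^2)=0,\qquad L(P)=1,\qquad [k(P):k(\underline P)]=2,
\end{equation}
where $k(P)=k(\underline P)(w)$. For a finite place $\fl$ of $\Qb$, we say that $P$ is \textbf{inert at $\fl$} if the prime of $k(\underline P)$ below $\fl$ is inert in $k(P)$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:unit}}\label{sec:proof}

The first two lemmas locate ramified specializations and construct them. They are proved in Section \ref{sec:ram}. In both, $\ell$ lies outside a finite set of primes depending only on $K$, and $\fl$ is a place of $\Qb$ above $\ell$. The finite set contains $2$, and it is chosen so that $N(P)$ is a unit at $\fl$ for every residue point $P$ and every $N\in\Lambda'$.

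\begin{lem}\label{lem:necessary}
If $A(y)$ ramifies at the place below $\fl$, then there is a residue point $P$, inert at $\fl$, such that $N(y)\equiv N(P)\pmod\fl$ for all $N\in\Lambda'$.
\end{lem}

\begin{lem}\label{lem:sufficient}
Let $P$ be a residue point inert at $\fl$, and let $N\in\Lambda'$ be primitive. Let $\zeta$ be a root of unity of order divisible by $\ell$ with $\zeta\equiv N(P)\pmod\fl$. Then there is a point $y\in Y(\Qb)$, lying over an irreducible character, such that $N(y)=\zeta$ and $A(y)$ ramifies above $\ell$.
\end{lem}

The next two lemmas relate these points to surgeries. They are proved in Section \ref{sec:irr}.

\begin{lem}\label{lem:orbit}
Let $N\in\Lambda'$ be primitive. For all but finitely many roots of unity $\zeta$, any two points of $N^{-1}(\zeta)$ are Galois conjugate over $k$.
\end{lem}

\begin{lem}\label{lem:twobridge}
If $K$ is two-bridge, then $M$ is primitive. If also $k=\Q$, then for all but finitely many roots of unity $\zeta$ and every $y\in M^{-1}(\zeta)$, the algebra $A(y)$ is Galois conjugate to that of a hyperbolic $(d,0)$ surgery.
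\end{lem}

\begin{prop}\label{prop:criterion}
Let $K$ be any hyperbolic knot. The following hold for all but finitely many primes $\ell$.
\begin{enumerate}
\item $\ell\in S$ if and only if some residue point $P$ is inert at some place $\fl$ above $\ell$.
\item $\ell\in S_D$ if and only if, for some such $P$ and $\fl$, there are a primitive $N\in\Lambda'$ and an integer $e\geq1$ with
\begin{equation}\label{eq:criterion}
N^e\in\Lambda\qquad\text{and}\qquad N(P)\equiv\zeta_{2e}\pmod\fl.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Every unit at $\fl$ is congruent to a root of unity of order divisible by $\ell$. So (1) follows from Lemmas \ref{lem:necessary} and \ref{lem:sufficient}.

For (2), note that if $N\in\Lambda'$ and $N^e=M^p(-L)^q$, then $e\log N=p\log M+q\log(-L)$ on the disc of Theorem \ref{thm:Th}, where $\log N$ vanishes at $y_0$. Hence $N(y_{p,q})=\zeta_{2e}$. The surgeries omitted by that theorem contribute only finitely many primes to $S_D$. If $A(y_{p,q})$ ramifies above $\ell$, write $M^p(-L)^q=N^e$ with $N$ primitive and $e\geq1$. Then Lemma \ref{lem:necessary} gives \eqref{eq:criterion}.

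Conversely, assume \eqref{eq:criterion} and write $N^e=M^p(-L)^q$. Let $j$ be a large multiple of the degree over $\F_\ell$ of the reduction of $\zeta_{2e}$, and put $\zeta=\zeta_{2e\ell^j}$. Then $\zeta^{\ell^j}=\zeta_{2e}\equiv\zeta_{2e}^{\ell^j}$, so $\zeta\equiv\zeta_{2e}\equiv N(P)$. Lemma \ref{lem:sufficient} gives a point $y\in N^{-1}(\zeta)$ with $A(y)$ ramified above $\ell$. The surgery point $y_{\ell^jp,\ell^jq}$ lies in the same fiber. By Lemma \ref{lem:orbit} it is conjugate to $y$, so its algebra also ramifies above $\ell$.
\end{proof}

It remains to solve \eqref{eq:criterion}, which amounts to choosing the surgery slope.

\begin{lem}\label{lem:lattice}
Let $P$ be a residue point and let $\fl$ be as above. Suppose that, for each odd prime $n$, either $\Lambda\not\subseteq(\Lambda')^n$ or $n$ divides the multiplicative order of $M(P)$ modulo $\fl$. Then \eqref{eq:criterion} has a solution with $N$ primitive.
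\end{lem}

\begin{proof}
Let $\epsilon(N)$ be the root of unity of order prime to $\ell$ that is congruent to $N(P)$. Then $\epsilon$ is a homomorphism on $\Lambda'$ with finite image, and $\epsilon(-L)=-1$ by \eqref{eq:residue}. Put $Q=c\,|\epsilon(\Lambda')|$, an even integer. Let $o(N)$ be the order of $\epsilon(N)$, and let $o'(N)$ be the order of $N$ in $\Lambda'/\Lambda$. We claim that for each prime $n\mid Q$ there is a primitive $N_n$ with
\[
v_n\bigl(2o'(N_n)\bigr)\leq v_n\bigl(o(N_n)\bigr).
\]
For $n=2$, write $-L=N_2^j$ with $N_2$ primitive. Then $o'(N_2)$ divides $j$, while $\epsilon(N_2)^j=-1$ forces $v_2(o(N_2))>v_2(j)$. If $n$ is odd and divides $o(M)$, argue in the same way with $M=N_n^j$. In the remaining case, some element of $\Lambda$ equals $N_n^j$ with $N_n$ primitive and $n\nmid j$, and then the left side is zero. This proves the claim.

By the Chinese remainder theorem there is a class $\nu\in\Lambda'/(\Lambda')^Q\cong(\Z/Q)^2$ whose $n$-primary component is that of $N_n$ for every $n\mid Q$. It has order $Q$, and $o(\nu)=2e$ for some multiple $e$ of $o'(\nu)$. After raising $\nu$ to a power prime to $Q$, we may assume that $\epsilon(\nu)=\zeta_{2e}$. Every element of order $Q$ in $(\Z/Q)^2$ lifts to a primitive vector in $\Z^2$, and a primitive lift $N$ of $\nu$ satisfies \eqref{eq:criterion}.
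\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If there is no residue point, then $A_{k(C)}$ extends and $S$ is finite, so there is nothing to prove. Assume that there is a residue point $P$, and put $w=M(P)$.

We first show that each hypothesis implies $(\dagger)$. For (2) this follows from Lemma \ref{lem:twobridge}. For (3), the Culler-Shalen norm of $\mu^p\lambda^q$ is twice the degree of its trace function on $\Ct$, and that degree equals the degree of $M^pL^q$ on $Y$. It is divisible by $n$ if $M$ and $L$ are $n$th powers. For (4), we have $k(P)=\Q(w)$ by \eqref{eq:residue} and Theorem \ref{thm:HPS}. Suppose that $M=N^n$ with $N\in\Lambda'$ and $n$ an odd prime. Then $N$ is the only $n$th root of $M$ satisfying \eqref{eq:norm}, so it is defined over $k$. Thus $w^2=N(P)^{2n}$ is an $n$th power in $\Q(w)$. Since $[\Q(w):\Q(w^2)]\leq2$, it is an $n$th power in $\Q(w^2)$, contrary to (4).

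Under $(\dagger)$, Lemma \ref{lem:lattice} shows that the two conditions in Proposition \ref{prop:criterion} coincide, so $S\setminus S_D$ is finite. The first condition depends only on the Frobenius class of $\ell$ in a Galois number field containing the fields of all residue points. It holds for the class of any automorphism that fixes $k(\underline P)$ and moves $w$. By the Chebotarev density theorem, $S$ and $S_D$ have positive natural density.

Finally, let $K$ be two-bridge with $k=\Q$, and let $\ell\in S$ be large. Take $P$ and $\fl$ from Proposition \ref{prop:criterion}(1), and apply Lemma \ref{lem:sufficient} with $N=M$ and with $\zeta$ of order divisible by a high power of $\ell$. Lemma \ref{lem:twobridge} gives $\ell\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
Let $P$ be the point over $\chi_w$ with $M(P)=w$. By Theorem \ref{thm:HPS}, the field $k(\underline P)=\Q(w+w^{-1})$ is real, and the class of the specialized algebra in $\mathrm{Br}\,\R$ changes as we cross $\underline P$ along a real arc. For an Azumaya algebra this class would be locally constant. So $P$ is a residue point.

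Let $Q$ be a power of the odd part of $c$. Choose $\theta$ with $\theta^Q=w$, and put $F_0=\Q(w,\zeta_Q)$ and $F_1=F_0(\theta)$. Since $w$ is not a root of unity, Kummer theory bounds $Q/[F_1:F_0]$ independently of $Q$ (see \cite{PS}). So we may choose $Q$ such that every odd prime factor of $c$ divides $[F_1:F_0]$. The extension $F_1/k(\underline P)$ is Galois. Composing a generator of $\mathrm{Gal}(F_1/F_0)$ with complex conjugation gives an automorphism with
\[
\zeta_Q\mapsto\zeta_Q^{-1},\qquad\theta\mapsto\zeta\theta^{-1},
\]
where $\zeta$ has order $[F_1:F_0]$. For a set of primes $\ell$ of positive lower density, this automorphism is the Frobenius at a place $\fl$ lying over a degree one prime of $k(\underline P)$. For these primes $P$ is inert at $\fl$, $Q$ divides $\ell+1$, and $w^{(\ell+1)/Q}=\theta^{\ell+1}\equiv\zeta\pmod\fl$. Hence every odd prime factor of $c$ divides the order of $w$ modulo $\fl$. A prime $n\nmid c$ has $\Lambda\not\subseteq(\Lambda')^n$. Lemma \ref{lem:lattice} and Proposition \ref{prop:criterion} now put all but finitely many of these $\ell$ in $S_D$.
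\end{proof}

\section{Ramification}\label{sec:ram}

We begin with the local construction. It rests on a consequence of Weierstrass preparation. Let a power series over the integers of an $\ell$-adic field have nonzero reduction and have a uniformizer as its constant term. Then it is a unit times an Eisenstein polynomial, whose degree is the order of vanishing of the reduction. So it has a zero in the open unit disc, and each such zero is a uniformizer of the totally ramified extension that it generates.

\begin{lem}\label{lem:local}
Let $\ell$ be odd, let $E/\Q_\ell$ be finite and unramified, and let $E'/E$ be the unramified quadratic extension. Let $u\in\OO_{E'}[[z]]$ have nonconstant reduction and satisfy $u\bar u=1$, where the bar conjugates coefficients over $E$. Let $\zeta\in\Qb_\ell$ be a root of unity of order divisible by $\ell$ that is congruent to $u(0)$. Then there are a totally ramified finite extension $F/E$ and a uniformizer $z_0$ of $F$ with $u(z_0)=\zeta$.
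\end{lem}

\begin{proof}
Write $\zeta=\omega\xi$, where $\omega$ has order prime to $\ell$ and $\xi\neq1$ has $\ell$-power order. Then $\omega$ is the Teichm\"uller representative of $u(0)$, so $\omega\in E'$ and $\omega\bar\omega=1$. Dividing $u$ by $\omega$, we may assume that $u(0)\equiv1$ and $\zeta=\xi$. Choose a unit $\varepsilon\in\OO_{E'}$ with $\bar\varepsilon=-\varepsilon$, and put
\[
\theta(z)=\frac{u-u^{-1}}{\varepsilon}\in\OO_E[[z]],\qquad\varpi=\frac{\xi-\xi^{-1}}{\varepsilon}.
\]
The series $\theta$ has nonzero reduction, and $\theta(0)\in\ell\OO_E$.

Let $E_1$ be the fixed field of the involution of $E'(\xi)$ that conjugates $E'$ over $E$ and inverts $\xi$. This involution acts nontrivially on the residue field. So $E'(\xi)/E_1$ is unramified, and $E_1/E$ is totally ramified of degree at least $\ell-1\geq2$. The element $\varpi$ lies in $E_1$ and is a uniformizer of $E'(\xi)$, hence of $E_1$. Therefore the constant term of $\theta-\varpi$ is a uniformizer of $E_1$. Let $z_0$ be a zero of $\theta-\varpi$ in the open unit disc, and let $F=E_1(z_0)$. Then $F/E$ is totally ramified with uniformizer $z_0$. Finally $u(z_0)$ equals $\xi$ or $-\xi^{-1}$, and it is congruent to $1$, so it equals $\xi$.
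\end{proof}

We now specify the primes excluded in Section \ref{sec:proof}. For each residue point $P$, choose a local parameter $z\in k(C)$ at $\underline P$. Since $\alpha(P)=(w-w^{-1})^2\neq0$, this is also a local parameter at $P$. The completed local rings are $k(\underline P)[[z]]\subset k(P)[[z]]$, and $\iota$ acts on the larger one by conjugating coefficients. The residue of $(\alpha,\beta)$ at $\underline P$ is the square class of $\alpha(P)^{\operatorname{ord}\beta}$. As this is nontrivial, $\beta$ is an odd power of $z$ times a function $\beta_0$ that is regular and nonzero at $\underline P$.

Spread these finitely many curves, points, functions, and algebras out over a ring of integers with finitely many primes inverted. For all but finitely many $\ell$, the following then hold for every $\fl$ above $\ell$ and every residue point $P$.
\begin{itemize}
\item[(a)] The prime $\ell$ does not divide $2c$ and is unramified in $k(P)$.
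\item[(b)] The curves $\Ct$ and $Y$ have good reduction, and distinct points $\underline P$ have distinct reductions. The algebra $A_{k(C)}$ extends to an Azumaya algebra on the complement of the closure of these points in the smooth model of $\Ct$.
\item[(c)] The function $z$ identifies the residue discs of $P$ and $\underline P$ with the open unit disc, and these discs contain no ideal points. On them $\alpha$, $\beta_0$, and the elements of $\Lambda'$ are given by their Taylor series, which have integral coefficients and unit constant terms.
\item[(d)] The Taylor series of $d\log M/dz$ and $d\log L/dz$ are linearly independent modulo $\fl$.
\end{itemize}
In (c) it is enough to treat a basis of $\Lambda'$. For (d), the two series are independent in characteristic zero, so some $2\times2$ minor of their coefficients is nonzero, and we require it to be a unit.

\begin{proof}[Proof of Lemma \ref{lem:necessary}]
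Let $F$ be the completion of $k(\underline y)$ at $\fl$. The ring $\OO_F$ has trivial Brauer group. So by (b), the point $\underline y$ has the same reduction as $\underline P$ for some residue point $P$. There is only one such $\underline P$, so it is defined over $F$. Replacing $P$ by $\iota P$ if necessary, we may assume that $y$ lies in the residue disc of $P$. Then (c) gives $N(y)\equiv N(P)$ for all $N\in\Lambda'$. It also gives $\alpha(y)\equiv(w-w^{-1})^2$. The unit $\alpha(y)$ is not a square in $F$, since $A(y)$ ramifies. Hence $w\notin F$, and $P$ is inert at $\fl$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sufficient}]
Let $E\subset E'$ be the completions of $k(\underline P)\subset k(P)$. Write $u=N^c=M^p(-L)^q$. Its Taylor series lies in $\OO_{E'}[[z]]$ and satisfies $u\bar u=1$ by \eqref{eq:norm}. Since $N$ is primitive and $\ell\nmid c$, the integers $p$ and $q$ are not both divisible by $\ell$. So $u$ has nonconstant reduction by (d).

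Apply Lemma \ref{lem:local} to $u$ and $\zeta^c$, obtaining $F$ and $z_0$. Let $y$ be the point with coordinate $z_0$ in the residue disc of $P$. Then $N(y)^c=\zeta^c$ and $N(y)\equiv N(P)\equiv\zeta$, so $N(y)=\zeta$. In particular $y$ is algebraic. Its image $\underline y$ is defined over $F$. The valuation of $\beta(y)$ in $F$ is odd. In particular $\beta(y)\neq0$, so the character is irreducible. The unit $\alpha(y)$ is congruent to $\alpha(P)$, which is a nonsquare in the common residue field of $E$ and $F$. Thus $A(y)\otimes F$ is a division algebra, and $A(y)$ ramifies above $\ell$.
\end{proof}

\section{Irreducibility}\label{sec:irr}

\begin{thm}[{\cite[Corollary 1]{DZ}}]\label{thm:DZ}
Let $k_1$ be a number field, let $k_1^{\mathrm{cyc}}$ be its extension by all roots of unity, and let $G\in k_1^{\mathrm{cyc}}[X,U]$. If $G(X,U^j)$ is irreducible over $k_1^{\mathrm{cyc}}$ for $1\leq j\leq\deg_XG$, then $G(X,\zeta)$ is irreducible over $k_1^{\mathrm{cyc}}$ for all but finitely many roots of unity $\zeta$.
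\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:orbit}]
Let $k_1\supseteq k$ be a number field over which $N$ is defined. Choose a generator $f$ of $k_1(Y)$ over $k_1(N)$ that is integral over $k_1[N]$, and let $G(X,N)$ be its monic minimal polynomial. For every $j\geq1$ we have
\[
\Qb(U)[X]/\bigl(G(X,U^j)\bigr)\cong\Qb(Y)\otimes_{\Qb(N)}\Qb(N^{1/j})\cong\Qb(Y)[U]/(U^j-N).
\]
Capelli's theorem says that, over a field containing $\Qb$, the binomial $U^j-N$ is irreducible unless $N$ is an $n$th power for some prime $n\mid j$. So the last ring is a field. By Gauss's lemma $G(X,U^j)$ is absolutely irreducible, and Theorem \ref{thm:DZ} applies. For all but finitely many $\zeta$, the function $f$ gives a bijection from $N^{-1}(\zeta)$ to the roots of $G(X,\zeta)$. This bijection commutes with $\mathrm{Gal}(\Qb/k_1^{\mathrm{cyc}})$, which therefore acts transitively on the fiber.
\end{proof}

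\begin{proof}[Proof of Lemma \ref{lem:twobridge}]
By Theorem \ref{thm:Riley}, every zero of $I_\mu+2$ on $\Ct$ is simple. Suppose that $M=N^n$ with $N\in\Lambda'$ and $n\geq2$. By \eqref{eq:norm}, $N+N^{-1}$ is a nonconstant function on $\Ct$, and $I_\mu$ is the $n$th Chebyshev polynomial in this function. That polynomial has a critical point at $2\cos(\pi/n)$ with value $-2$. So $I_\mu+2$ has a multiple zero, a contradiction.

Since $\Phi$ is monic in $R$, the component $C$ meets the line $Z=0$. A point of intersection is a smooth point of the curve $\Phi=0$ and is fixed by $Z\mapsto-Z$. So this involution preserves $C$. It changes a character by signs, and hence does not change the associated algebra. We may therefore replace $\zeta$ by $-\zeta$ and assume that $\zeta$ has even order $2d$. If $k=\Q$, we may apply an automorphism of $\Qb$ and assume that $\zeta=\zeta_{2d}=M(y_{d,0})$. Lemma \ref{lem:orbit} finishes the proof.
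\end{proof}

\section{Proof of Theorem \ref{thm:twist}}\label{sec:twist}

We use the notation of Section \ref{subsec:twist}. By Lemma \ref{lem:curve}, an irreducible character $(r_0,Z_0)$ has trace field $\Q(r_0,Z_0)$, and if $Z_0^2\neq4$ its algebra is
\begin{equation}\label{eq:symbol}
\bigl(Z_0^2-4,\ -r_0/g(r_0)\bigr).
\end{equation}

Suppose that the algebra of $(r_0,Z_0)$ ramifies at a place above a prime $\ell$, and let $F=\Q_\ell(r_0,Z_0)$ be the completion. By Lemma \ref{lem:division} the traces are integral and $ab^{-1}$ reduces to $1$. So $r_0\equiv0$. The equation $g\cdot(4-r-Z^2)=1$ now shows that
\begin{equation}\label{eq:reduction}
\ell\nmid m,\qquad r_0\equiv0,\qquad Z_0^2-4\equiv-1/m,\qquad Z_0^2\equiv\delta/m.
\end{equation}
Let $\ell$ be odd. By \eqref{eq:symbol}, $v_F(r_0)$ is odd and $-m$ is a nonsquare in the residue field of $F$. That field therefore has odd degree over $\F_\ell$. It follows that $\leg{-m}{\ell}=-1$ and that $m\delta$ is a square in $\F_\ell$. This proves the necessity in part (1).

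From now on let $\ell\geq5$ satisfy these two conditions. Then $g$ is a unit in $\Z_\ell[[r]]$, and $\phi\in\Z_\ell[[r]]$.

\subsection{Primes not dividing the determinant}
Suppose that $\ell\nmid\delta$. Then $m\delta$ is a square in $\Q_\ell$, and we must show that $\ell\in T$. Since $\phi(0)=\delta/m$, there is a square root $Z$ of $\phi$ in $\Z_\ell[[r]]$. The constant term $-1/m$ of $\phi-4$ is a nonsquare unit. So
\[
x=\tfrac12\bigl(Z+\sqrt{\phi-4}\bigr)
\]
has integral coefficients in the unramified quadratic extension of $\Q_\ell$, and $x\bar x=1$. Its reduction is nonconstant, because the reductions of $\psi$ and $g$ have different degrees. Lemma \ref{lem:local} gives roots of unity $\zeta$ of arbitrarily large order and, for each of them, a uniformizer $r_0$ of a totally ramified extension $F/\Q_\ell$ with $x(r_0)=\zeta$. The point $(r_0,\zeta+\zeta^{-1})$ is algebraic and defined over $F$, and \eqref{eq:symbol} is a division algebra over $F$. By Lemma \ref{lem:twobridge}, $\ell\in T$.

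\subsection{Primes dividing the determinant}
Suppose that $\ell\mid\delta$. Then $m\equiv1/4\pmod\ell$. So $m$ is a square in $\Q_\ell$, and our assumption says that $\ell\equiv3\pmod4$. By \eqref{eq:psi}, the curve contains the point
\[
Z_0=0,\qquad r_0=2-\zeta_\ell-\zeta_\ell^{-1}.
\]
Its field is totally ramified at $\ell$ with uniformizer $r_0$. So \eqref{eq:symbol} ramifies there, and $\ell\in S$. This completes the proof of part (1).

Write $\delta=\ell^s\delta'$ with $\ell\nmid\delta'$, and put $e=(\ell^s-1)/2\geq3$. Modulo $\ell$ we have $v^\delta-v^{-\delta}\equiv(v^{\delta'}-v^{-\delta'})^{\ell^s}$. Since $(v-v^{-1})^2=-r$, equation \eqref{eq:psi} gives
\begin{equation}\label{eq:phi}
\phi\equiv4\delta'(-r)^e\pmod{(\ell,\,r^{e+1})}.
\end{equation}
The next lemma treats the equations that surgery points will be shown to satisfy.

\begin{lem}\label{lem:square}
Let $G\in\Z_\ell[[r]]$ have a reduction that vanishes to order $0$ or $1$ at $r=0$. Let $\xi$ be a root of unity of $\ell$-power order. Suppose that $r_0$ lies in the open unit disc of $\Qb_\ell$, that $\phi(r_0)\neq0$, and that
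\begin{equation}\label{eq:surgery}
\phi(r_0)G(r_0)^2=-(\xi-\xi^{-1})^2.
\end{equation}
Then $\phi(r_0)$ is a square in $\Q_\ell(r_0)$ if and only if $\delta$ is a square in $\Q_\ell$. Moreover, if $\xi\neq1$ then such an $r_0$ exists, and $\Q_\ell(r_0)$ is totally ramified over $\Q_\ell$ with uniformizer $r_0$.
\end{lem}

\begin{proof}
First let $\xi=1$. Then $G(r_0)=0$, so $r_0\in\ell\Z_\ell$ by Weierstrass preparation. Normalize valuations by $v_\ell(\ell)=1$. Each root $2-\zeta_\delta^j-\zeta_\delta^{-j}$ of $\psi$ has valuation at most $2/(\ell-1)<1$. Hence $\psi(r_0)/\psi(0)\equiv1\pmod\ell$, and $\phi(r_0)\in4\delta(1+\ell\Z_\ell)$. This proves the assertion.

Now let $\xi\neq1$. Then $\varpi=-(\xi-\xi^{-1})^2$ is a uniformizer of $E=\Q_\ell(\varpi)=\Q_\ell(\xi+\xi^{-1})$. This field is totally ramified of degree at least $(\ell-1)/2\geq2$. So the constant term of $\phi G^2-\varpi$ is a uniformizer of $E$. By \eqref{eq:phi}, the reduction of this series vanishes to order $e$ or $e+2$. Thus $r_0$ exists and is a root of an Eisenstein polynomial of that degree over $E$. The field $F=\Q_\ell(r_0)$ contains $E$ by \eqref{eq:surgery}. It is therefore totally ramified over $\Q_\ell$ with uniformizer $r_0$, and $v_F(\ell)\geq2e>e$. Now \eqref{eq:phi} gives
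\[
\phi(r_0)\in4\delta'(-r_0)^e(1+r_0\OO_F).
\]
This is a square in $F$ exactly when $e$ is even and $\delta'$ is a square modulo $\ell$. Since $\ell\equiv3\pmod4$, the integers $e$ and $s$ have the same parity. So the condition says that $\delta$ is a square in $\Q_\ell$.
\end{proof}

Suppose that $\delta$ is a square in $\Q_\ell$. Apply the lemma with $G=1$ and $\xi$ of large order. Then $Z_0=i(\xi-\xi^{-1})$ is a square root of $\phi(r_0)$, so it lies in $\Q_\ell(r_0)$, and \eqref{eq:symbol} is a division algebra over that field. The meridian has eigenvalue $i\xi$, so $\ell\in T$ by Lemma \ref{lem:twobridge}. The converse is the following proposition.

\begin{prop}
If $\ell\geq5$ divides $\delta$ and lies in $S_D$, then $\delta$ is a square in $\Q_\ell$.
\end{prop}

\begin{proof}
Let $(r_0,Z_0)$ be the character of a hyperbolic surgery whose algebra ramifies at a place above $\ell$, with completion $F=\Q_\ell(r_0,Z_0)$. By \eqref{eq:reduction}, both $r_0$ and $Z_0$ lie in the maximal ideal. Also $Z_0\neq0$, since otherwise the holonomy group in $\mathrm{PSL}_2\C$ would be generated by two involutions and would be elementary. We saw that $v_F(r_0)$ and the residue degree of $F$ are odd. So $F/\Q_\ell(r_0)$ has odd ramification index and odd residue degree. Its degree is at most $2$, so it is trivial. That is, $\phi(r_0)=Z_0^2$ is a nonzero square in $\Q_\ell(r_0)$. By Lemma \ref{lem:square}, it suffices to show that $r_0$ satisfies an equation of the form \eqref{eq:surgery}.

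Consider the local ring $\mathcal R=\Z_\ell[[r]][\eta]/(\eta^2+\phi/4)$, with the involution $\eta\mapsto-\eta$. The element
\[
x_1=\sqrt{1-\phi/4}+\eta,
\]
where the square root is congruent to $1$, has norm one. The element $x=ix_1$ satisfies $(x+x^{-1})^2=(2i\eta)^2=\phi$. Substituting it in Lemma \ref{lem:curve} gives
\[
L=\frac{\sigma x_1^{-3}+\sigma'x_1^{-1}}{\sigma x_1^3+\sigma'x_1}.
\]
The denominator reduces to $t$, which is prime to $\ell$. So $L$ is also an element of norm one in $\mathcal R$. Modulo $\phi$ we have $\eta^2\equiv0$ and $x_1\equiv1+\eta$. Using \eqref{eq:key}, we obtain
\[
L\equiv1-2\,\frac{3\sigma+\sigma'}{\sigma+\sigma'}\,\eta\equiv1+hr\eta\pmod\phi,
\qquad h=\frac{-2\sigma^2}{\tau(\sigma+\sigma')}\in\Z_\ell[[r]]^*.
\]

There are coprime integers $p$ and $q$ such that $\mu^p\lambda^q$ has finite order in the surgery representation. Write $x_1^pL^q=H+G\eta$ with $H,G\in\Z_\ell[[r]]$. Then $G\equiv p+qhr\pmod\phi$. By \eqref{eq:phi}, and because $\ell$ does not divide both $p$ and $q$, the reduction of $G$ vanishes to order $0$ or $1$.

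Now specialize $r$ to $r_0$ and $\eta$ to $Z_0/2i$. Then $x^pL^q$ becomes an eigenvalue of $\mu^p\lambda^q$. So $x_1^pL^q$ becomes a root of unity $\xi$. It is congruent to $1$, and hence has $\ell$-power order. Since the norm is one, $H-G\eta$ becomes $\xi^{-1}$. Thus $2G\eta$ becomes $\xi-\xi^{-1}$, and squaring gives \eqref{eq:surgery}.
\end{proof}

This proves part (2). The integers $m$ and $\delta$ are coprime and $\delta\equiv3\pmod4$, so $m\delta$ is not a square. Thus $\Q(\sqrt{m\delta})$ and $\Q(\sqrt{-m})$ are distinct quadratic fields, and the three sets have density $1/4$. Finally, a prime $\ell\geq5$ satisfies (1) but not (2) precisely when $\ell\mid\delta$, $\ell\equiv3\pmod4$, and $\delta$ is not a square in $\Q_\ell$. This always holds when $\ell\equiv3\pmod4$ and $s$ is odd. \qed

\begin{rem}\label{rem:even}
The last sentence of Theorem \ref{thm:twist} needs one addition when $\delta$ has square factors. By parts (1) and (2), a prime $\ell\equiv3\pmod4$ with $\ell\geq5$ and $\delta=\ell^s\delta'$, where $s>0$ is even, also lies in $S\setminus S_D$ if $\delta'$ is a nonresidue modulo $\ell$. These primes, together with those occurring to an odd power, are all the primes $\ell\geq5$ in $S\setminus S_D$.
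\end{rem}

\section{Examples: $K_3$ and $K_{29}$}\label{sec:ex}

The knot $5_2=K_3$ has $m=2$ and $\delta=7$, and its canonical component is
\[
(r^2-3r+2)Z^2=7-14r+7r^2-r^3.
\]
The necessary conditions at the start of Section \ref{sec:twist} exclude $2$ from $S$ because $2\mid m$, and they exclude $3$ because $\leg{-2}{3}=1$. So the answer for this knot is complete:
\[
T=S_D=\left\{\ell\text{ odd}:\leg{-2}{\ell}=\leg{-7}{\ell}=-1\right\},\qquad S=S_D\sqcup\{7\}.
\]
The primes $5$, $13$, and $181$, found by computer in \cite{CRS}, belong to $S_D$. The prime $7$ does not enter $S$ merely through one special character. For every $Z\in7\Z$, the cubic in $r$ above is Eisenstein at $7$, and \eqref{eq:symbol} ramifies above $7$. Discarding finitely many specializations would therefore not repair the conjecture.

The knot $K_{29}$ is the example tabulated in \cite{R2}. Here $m=15$ and $\delta=59$. By Theorem \ref{thm:twist}, the elements of $S_D$ between $5$ and $100$ are
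\[
11,\ 13,\ 37,\ 43,\ 67,\ 73,\ 89,\ 97.
\]
All but $11$ appear in \cite[Table 1]{R2}. Since $\Delta_{K_{29}}(x)\equiv4(x^2+x+1)\pmod{11}$, our construction realizes $11$ on the $(3\cdot11^j,0)$ surgery for every large $j$. The prime $59$ lies in $S$, and the algebra of no hyperbolic surgery ramifies above it.

\end{document}
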